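# The Classical Cost of Simulating Joint Measurements over Noisy Quantum Star Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many classical bits are needed to replace a $d$-level quantum system when $n$ such systems, prepared by separate senders, are measured jointly. Each link depolarizes its system with probability $p\ge0$, and the classical parties share randomness. For every fixed total variation error in $(0,1)$, the optimal number of bits per sender is $(d-1)(\log_2\min\{n,1/p\}+O(1))$, uniformly in $n$, $d$ and $p$. Random vector quantization achieves this with one message per sender. The converse holds for a fixed measurement, with no input at the receiver, even if the senders interact. This answers two questions of Renner. For exact simulation of arbitrarily large networks, the cost is within $2+o(1)$ bits of $(d-1)\log_2(1/p)$ as $p\to0$ with $d$ fixed. We also give an explicit qubit measurement for which the noise threshold is determined exactly.

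## I. Introduction

When a qubit is measured on its own, two classical bits and shared randomness reproduce the statistics of any measurement [1], [2]. If the measurement is fixed, so that the receiver has no input, a $d$-level system can be replaced by a message with $d$ values [3]. Joint measurements on systems from several senders are more costly. Renner [4] showed that exact simulation of a noiseless star network with $n$ senders requires at least $n^{d-1}$, and in fact $(n^2/4)^{d-1}$, message values. However, a blind guess wins his task with probability $1-2^{-n}$, and the receiver is given side information about every sender. He asked for tasks that are robust to noise, and whether similar scaling holds when the receiver has no input. For the latter case it was known that two or three senders can require more than one bit per qubit [5]. Here we answer both questions and give a matching simulation.

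We allow both a simulation error $\epsilon$ and depolarizing noise of strength $p$ on each link. Some such allowance is natural, since exact simulation of noiseless quantum communication can have infinite cost [6]. The aim is to find the smallest sufficient number of bits $B$ per sender, and its dependence on the size of the network.

The relevant parameter is the quantizer resolution
$$u=2^{-B/(d-1)}.\tag{1}$$
With random vector quantization (RVQ) the simulation error is at most $2nu$, and it is zero once $p\ge2u$. We show that if $p$ is below a constant multiple of $u$, then one fixed measurement forces an error of at least $1-3e^{-cnu}$. Hence the optimal number of message values is $\Theta(\min\{n,1/p\})^{d-1}$. The measurement in this converse is constructed at random. For equatorial qubit states and the Greenberger–Horne–Zeilinger (GHZ) basis, we obtain explicit bounds with a cost of $\frac12\log_2 n+O(1)$ bits.

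Earlier robust lower bounds concern a large dimension and few parties. Montanaro [7] proved that $\Omega(d)$ bits are needed for one sender and a receiver with an input. Gavinsky [8] proved a bound polynomial in $d$ for two senders and no receiver input. Our main converse uses ideas from the gap Hamming problem: anticoncentration on large rectangles [9], and testing a rectangle against many nearly independent vectors [10], [11]. The additional step here is a bound for random multilinear forms that holds on all product sets above the optimal size. The converse for exact simulation uses the cross-entropy score, as Kretschmer *et al.* [12] did for one sender. Accumulation of phase errors, which underlies the GHZ bound, appears in [13] with shared entanglement and in [14] with a traveling qubit. Classical simulation of a single noisy system is studied in [15], [16].

Section II sets up the model and the RVQ protocol. Section III treats the GHZ measurement, and Section IV treats general measurements. Section V evaluates the explicit bounds, and Section VI concludes. The longer proofs are in the Appendix.

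## II. System Model

We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm. The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences.

### A. Quantum Network

Sender $i\in\{1,\dots,n\}$ is given a description of a unit vector $\psi_i\in\mathbb C^d$, where $d\ge2$. The link delivers the state
$$\mathcal D_p(\psi_i)=(1-p)\psi_i\psi_i^\dagger+pI/d .$$
The receiver applies a measurement $\{E_b\}$ and obtains $b$ with probability
$$P(b\mid\psi_1,\dots,\psi_n)=\operatorname{tr}\Big[E_b\bigotimes_i\mathcal D_p(\psi_i)\Big].\tag{2}$$

### B. Classical Simulation

The classical parties share unlimited randomness. The senders broadcast bits in any number of rounds, with the next speaker determined by the transcript and the shared randomness. Each sender broadcasts at most $B$ bits in total, and the receiver then outputs $b$. The *error* is the supremum over inputs of the total variation distance from (2).

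Let $\epsilon^*(n,d,p,B)$ be the optimal error for the worst measurement. Let $B^*(n,d,p,\epsilon)$ be the least $B$ with $\epsilon^*\le\epsilon$. Our protocols use one simultaneous message per sender, chosen without knowledge of the measurement. All results therefore also hold in the model of [4], with or without a receiver input.

For the converses we draw the inputs independently from the uniform measure $\mu$ and fix the protocol's randomness. Each transcript then corresponds to a product set $A_1\times\dots\times A_n$. Given the transcript, the inputs are independent and uniform on these sets. For every set $S$ of senders,
$$E\prod_{i\in S}\mu(A_i)^{-1}\le2^{B|S|}.\tag{3}$$
To see this, fix the inputs outside $S$. The conditional expectation equals the number of transcripts with positive conditional probability. Each of these is determined by the bits sent from $S$, and those strings form a prefix-free set with lengths at most $B|S|$.

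### C. Random Vector Quantization

Each sender shares with the receiver an independent codebook of $2^B$ independent uniform unit vectors. Sender $i$ transmits the index of the codeword $v_i$ that maximizes $|v_i^\dagger\psi_i|$. The receiver samples an outcome for the state $\bigotimes_iv_i$.

**Lemma 1.** *RVQ reproduces (2) with $p$ replaced by a number*
$$q\le\min\{1,\,2^{-(B-1)/(d-1)}\}\le2u .$$
*Consequently $\epsilon^*=0$ if $q\le p$, and $\epsilon^*\le1-(1-q)^n\le nq$ otherwise.*

*Proof.* We use the standard RVQ distortion estimate; see [17], [18] and [19, Lemma 1]. For uniform $v$, the variable $1-|v^\dagger\psi|^2$ has distribution function $t^{d-1}$. With $\alpha=1/(d-1)$, the mean distortion is
$$\delta=\int_0^1(1-t^{d-1})^{2^B}dt\le\int_0^\infty e^{-2^Bt^{d-1}}dt=\Gamma(1+\alpha)u .$$
By symmetry $E[v_iv_i^\dagger]=\mathcal D_q(\psi_i)$ with $q=(1+\alpha)\delta\le1$. Log-convexity of $\Gamma$ gives $q\le\Gamma(2+\alpha)u\le2^\alpha u$. Independence of the codebooks now gives the first claim.

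If $q\le p$, the receiver adds the missing noise. If $q>p$, then $\mathcal D_q$ is a mixture in which $\mathcal D_p$ has weight at least $1-q$. ∎

## III. GHZ Measurement

### A. Error Bounds

In this section $d=2$ and the inputs are restricted to $\psi_i=(|0\rangle+e^{\mathrm i\phi_i}|1\rangle)/\sqrt2$. The measure $\mu$ is uniform on the phases. The receiver measures in the basis $(|a\rangle+b|\bar a\rangle)/\sqrt2$, where $a\in\{0,1\}^n$, $a_1=0$, $\bar a$ is the complement of $a$, and $b=\pm1$. With $s_i=1-2a_i$, the outcome probabilities are
$$P(s,b\mid\phi)=2^{-n}\big(1+b(1-p)^n\cos(s\cdot\phi)\big).$$
The score $b\cos(s\cdot\phi)$ therefore has mean $(1-p)^n/2$. Define
$$\gamma_B=\frac{2^B}{\pi}\sin\frac{\pi}{2^B}.$$

**Theorem 1.** *Every classical protocol with $B$ bits per sender has mean score at most $\gamma_B^n$. The optimal error $\epsilon$ for the GHZ measurement satisfies*
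$$\tfrac14(1-p)^n-\tfrac12\gamma_B^n\le\epsilon\le1-\gamma_B^n.\tag{4}$$
*Exact simulation is possible for all $n$ if and only if $1-p\le\gamma_B$.*

Appendix A contains the proof.

### B. Asymptotic Behavior

We have $\gamma_B=1-\pi^24^{-B}/6+O(16^{-B})$. For $p=0$ and any fixed error in $(0,1/4)$, (4) shows that the optimal $B$ is $\frac12\log n+O(1)$. Thus a fixed stabilizer measurement already makes the cost of a qubit unbounded.

The factor $\frac12$ arises because each input has one real parameter. To force the senders to describe all $2(d-1)$ parameters of a general state, we need a different measurement.

## IV. General Measurements

### A. Error Bounds

Consider a block of $m$ senders. Put $D=d^m$ and $\Psi=\bigotimes_{i\le m}\psi_i$. For an orthonormal basis $\{e_b\}$ of $\mathbb C^D$, we charge the outcome $b$ the loss $\ell(\sqrt D\,e_b^\dagger\Psi)$, where
$$\ell(z)=\eta^{-1}e^{-|z|^2/\eta}+\min\{\eta|z|^2,1\},\qquad\eta=e^{-400}/200.\tag{5}$$
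Note that $0\le\ell\le L:=1+1/\eta$.

The first term penalizes outcomes nearly orthogonal to $\Psi$, which the quantum receiver seldom produces. A classical receiver can avoid these by favoring outcomes with an unusually large amplitude, and the second term penalizes that choice.

**Lemma 2.** *There are absolute constants $K$ and $m_0$ such that, for all $d\ge2$ and $m\ge m_0$, some orthonormal basis of $\mathbb C^D$ has the following properties.*

1. *For uniform inputs and noiseless links, the quantum receiver has mean loss at most $6\eta$.*
2. *For every $b$ and every product set $A=A_1\times\dots\times A_m$ with $\prod_i\mu(A_i)\ge(K/m)^{m(d-1)}$,*
$$E\big[\ell(\sqrt D\,e_b^\dagger\Psi)\mid A\big]\ge11\eta .$$

We prove this in Appendix B. Using such a basis on each of many blocks of size about $1/u$ gives the main converse.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $n$, $d$, $B$ and $p\le cu$,*
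$$\epsilon^*(n,d,p,B)\ge1-3e^{-cnu}.\tag{6}$$
*This error is forced by a measurement in one fixed orthonormal basis.*

The proof, in Appendix C, gives a game with no receiver input. When $nu$ is large, the noisy quantum network wins with probability at least $1-e^{-cnu}$, while every classical protocol wins with probability at most $2e^{-cnu}$. The order $nu$ of the exponent is optimal for $u\le1/4$, because Lemma 1 gives $1-\epsilon^*\ge(1-2u)^n$.

### B. Asymptotic Behavior

**Theorem 3.** *For all $n\ge1$, $d\ge2$, $0\le p\le1$ and $0<\epsilon<1$,*
$$(d-1)\left[\log\min\Big\{\frac1p,\frac{n}{\ln\frac3{1-\epsilon}}\Big\}-C\right]\le B^*\le\left\lceil(d-1)\log\min\Big\{\frac1p,\frac n\epsilon\Big\}\right\rceil+1 .$$
*In particular, for fixed $\epsilon$,*
$$B^*=(d-1)\big(\log\min\{n,1/p\}+O(1)\big).\tag{7}$$

*Proof.* If $B$ equals the right-hand side, Lemma 1 gives $q\le\max\{p,\epsilon/n\}$, so the error is at most $\epsilon$. Conversely, if $\epsilon^*\le\epsilon$, Theorem 2 shows that $cu<p$ or $cnu\le\ln\frac3{1-\epsilon}$. Substituting (1) gives the lower bound. ∎

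By (7), the cost per sender grows as $(d-1)\log n$ until $n$ reaches the order of $1/p$, and then saturates. Interaction among the senders and advance knowledge of the measurement together save only $O(d)$ bits each.

For exact simulation the additive term can be located much more precisely.

**Theorem 4.** *Fix $d$, $B$ and $p$ with $u\le1/10$ and*
$$p<u\big(1-2u\ln(e/u)\big).$$
*For all sufficiently large $n$, some fixed basis measurement cannot be simulated exactly with $B$ bits per sender.*

Appendix D gives the argument. Let $B_0(d,p)$ be the least $B$ that permits exact simulation of every measurement for every $n$. Theorem 2 shows that the corresponding $u$ tends to zero with $p$. Theorem 4 and Lemma 1 then give
$$(d-1)\log(1/p)-o(1)\le B_0(d,p)\le\lceil(d-1)\log(1/p)\rceil+1\tag{8}$$
as $p\to0$ with $d$ fixed. Apart from rounding, RVQ is asymptotically within one bit of the best interactive protocol.

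## V. Numerical Results

The constants in Lemma 2 are far too large for an experiment, but Theorem 1 applies to small networks. Table I lists the noise threshold $1-\gamma_B$ and the least $n$ for which $(1-p)^n/2>\gamma_B^n$.

**Table I.** Number of senders at which the GHZ score exceeds the classical bound.

| $B$ | $\gamma_B$ | Noise threshold | $n$ for $p=0$ | $n$ for $p=0.01$ |
|---|---|---|---|---|
| 1 | 0.6366 | 36.3% | 2 | 2 |
| 2 | 0.9003 | 9.97% | 7 | 8 |
| 3 | 0.9745 | 2.55% | 27 | 44 |
| 4 | 0.9936 | 0.64% | 108 | none |

The two bits that suffice for an isolated qubit are therefore insufficient for a fixed measurement on seven qubits. With $p=0.01$, four bits per sender simulate the GHZ experiment exactly for every $n$, and three bits do not.

## VI. Conclusions

We have shown that replacing each qudit in a star network costs $(d-1)(\log\min\{n,1/p\}+O(1))$ classical bits at any fixed error. The converse tolerates noise and needs no receiver input, which settles both questions in [4].

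The basis that attains the full cost is not explicit, and it would be useful to find an efficient circuit with the same property. Our measurements also have exponentially many outcomes. The results here do not determine the cost of simulating measurements with two outcomes.

## Appendix

### A. Proof of Theorem 1

A set of phases with measure $\mu$ satisfies $|\int_Ae^{\mathrm i\phi}d\phi/2\pi|\le\pi^{-1}\sin\pi\mu$, with equality for an arc. Whatever $(s,b)$ is output, a transcript therefore contributes at most $\prod_i\pi^{-1}\sin\pi\mu(A_i)$ to the mean score.

At a node of the protocol tree, let $\mu_i$ be the measure of the inputs of sender $i$ consistent with that node. Let $k_i=2^{B_i}$, where $B_i$ is the number of bits that sender has left. Define
$$\Phi=\prod_i\frac{k_i}{\pi}\sin\frac{\pi\mu_i}{k_i}.$$
When sender $i$ speaks, $k_i\ge2$ is halved and $\mu_i$ splits as $\mu'+\mu''$. Concavity of the sine on $[0,\pi]$ gives
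$$\frac{k_i}2\Big(\sin\frac{2\pi\mu'}{k_i}+\sin\frac{2\pi\mu''}{k_i}\Big)\le k_i\sin\frac{\pi\mu_i}{k_i}.$$
Hence the sum of $\Phi$ over the leaves is at most its value $\gamma_B^n$ at the root. Since $k\sin(x/k)\ge\sin x$ for $k\ge1$ and $x\in[0,\pi]$, this sum bounds the mean score.

The score lies in $[-1,1]$, so an error $\epsilon$ changes its mean by at most $2\epsilon$. This gives the lower bound in (4), which is positive for large $n$ if $1-p>\gamma_B$.

For achievability, round each phase to a grid of $2^B$ equally spaced points with an independent uniform offset. The rounded phase satisfies $Ee^{\mathrm i\hat\phi_i}=\gamma_Be^{\mathrm i\phi_i}$, so the mean reconstructed state is $\mathcal D_{1-\gamma_B}(\psi_i)$. The remaining claims follow as in Lemma 1. ∎

### B. Proof of Lemma 2

Set
$$N=m(d-1),\qquad T=d(m+1),\qquad k=N^4,\qquad K=240e^6 .$$
We use $m\le N$, $md\le2N$ and $D\le2^N$. We take $m_0\ge K$ large, so that $N$ is large as well. Call a product set *large* if its measure is at least $(K/m)^N$.

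The plan is to extract from any large product set $k$ test vectors that are described by few parameters, but of which many are far from the span of the preceding ones. A union bound over these parameters then covers all large product sets at once.

**Step 1: A property of the loss.** Let $\xi$ be standard complex Gaussian. For $\nu\in\mathbb C$ and $\frac12\le\sigma^2\le1$, we claim that
$$E\,\ell(\nu+\sigma\xi)\ge100\eta.\tag{9}$$
The first term in (5) has mean
$$(\eta+\sigma^2)^{-1}e^{-|\nu|^2/(\eta+\sigma^2)}\ge\tfrac12e^{-2|\nu|^2},$$
which proves (9) when $|\nu|^2\le200$. Otherwise, $|\nu+\sigma\xi|\ge|\nu|$ with probability at least $\frac12$, so the second term has mean at least $100\eta$.

**Step 2: Test vectors.** For $i\le m$ and $t\le T$, let the $r_{it}$ be independent copies of the norm of a standard complex Gaussian vector in $\mathbb C^d$. Given these, choose independent indices $\tau(i,j)$, for $i\le m$ and $j\le k$, with $\Pr\{\tau(i,j)=t\}$ proportional to $r_{it}^2$.

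A *configuration* is an array $x=(x_{it})$ of unit vectors in $\mathbb C^d$. It defines the test vectors
$$\Psi_j=\bigotimes_ix_{i,\tau(i,j)},\qquad j\le k .$$
Let $\sigma_j$ be the distance from $\Psi_j$ to the span of its predecessors. Call $x$ *spread for $\tau$* if $\sigma_j^2\ge\frac12$ for at least $k/2$ indices $j$.

Let $A$ be large. Draw the $x_{it}$ uniformly from $A_i$, independently of each other and of $(r,\tau)$. Steps 3 and 4 will show that
$$\Pr\{x\text{ is spread for }\tau\}\ge\tfrac34.\tag{10}$$
Given $(r,x)$, the $\Psi_j$ are i.i.d. with $E[\Psi_j\Psi_j^\dagger]=\rho:=\bigotimes_i\rho_i$, where
$$\rho_i=W_i/\operatorname{tr}W_i,\qquad W_i=\sum_tr_{it}^2x_{it}x_{it}^\dagger .$$

**Step 3: A determinant bound.** Suppose first that the $x_{it}$ are uniform on the whole sphere. Then $W_i$ is complex Wishart with $T$ degrees of freedom. Its determinant is distributed as a product of independent gamma variables with shapes $T,\dots,T-d+1$ [20]. Its trace is gamma with shape $Td$ and is independent of $\rho_i$. With $a=T-d=md$,
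$$E(\det\rho_i)^{-a}=\frac{\Gamma(Td)}{\Gamma(d^2)}\prod_{j=0}^{d-1}\frac{\Gamma(d-j)}{\Gamma(T-j)}\le\frac{(Td)^{ad}}{(a!)^d}\le(2ed)^{ad}.$$

When the $x_{it}$ are drawn from the $A_i$, their joint density is at most $(m/K)^{NT}$. Markov's inequality therefore gives
$$\Pr\Big\{\prod_i\det(d\rho_i)\le(K/m)^Ne^{-6N}\Big\}\le(m/K)^{Nd}(2e)^{adm}e^{-6Na}\le e^{-Na}\le\tfrac18 .$$
Here we used $(m/K)^{d}\le e^{a}$ and $dm\le2N$.

Assume this event does not occur, and discard one largest eigenvalue of each $\rho_i$. The remaining $N$ eigenvalues lie in $(0,\frac12]$. Since $d^{dm}\le(2d)^N$, their geometric mean is at least
$$\frac{K}{2e^6md}\ge\frac{60}N.\tag{11}$$

**Step 4: The spectrum of $\rho$.** Put $\beta=1/\ln N$ and $f(\lambda)=\lambda(1-\lambda^\beta)$. For large $N$ and $0<\lambda\le\frac12$,
$$f(\lambda)\ge\frac{20}N\Big(1+\ln\frac{N\lambda}{60}\Big).\tag{12}$$
For $\lambda\le N^{-1/2}$ this follows from $f(\lambda)\ge\lambda/3$ and $y\ge1+\ln y$. For larger $\lambda$ we have $f(\lambda)\ge N^{-1/2}/(2\ln N)$, whereas the right side is at most $20(1+\ln N)/N$.

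By (11) and (12), the sum of $f$ over the $N$ retained eigenvalues is at least $20$. Since $\operatorname{tr}\rho_i^{1+\beta}=1-\operatorname{tr}f(\rho_i)$, it follows that $\operatorname{tr}\rho^{1+\beta}\le e^{-20}$. By Hölder's inequality, every projection $\Pi$ of rank at most $k$ satisfies
$$\operatorname{tr}\Pi\rho\le k^{\beta/(1+\beta)}e^{-20/(1+\beta)}\le e^{4-10}<\tfrac1{64}.$$

Apply this to the span of $\Psi_1,\dots,\Psi_{j-1}$. Markov's inequality gives $\Pr\{\sigma_j^2<\frac12\mid r,x\}\le\frac1{32}$. Applying it again shows that $x$ fails to be spread with conditional probability at most $\frac1{16}$. Together with Step 3, this proves (10).

**Step 5: The union bound.** Let $g$ be standard complex Gaussian in $\mathbb C^D$, and define
$$\Lambda(g,x,\tau)=\frac1k\sum_j\ell(g^\dagger\Psi_j).$$
Fix $\tau$ and a configuration $x$ that is spread for it. Given the preceding values, $g^\dagger\Psi_j$ is complex Gaussian with variance $\sigma_j^2$. By (9), the conditional means of the $k$ losses sum to at least $50\eta k$. The Azuma–Hoeffding inequality gives
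$$\Pr\nolimits_g\{\Lambda\le25\eta\}\le e^{-2(25\eta/L)^2k}.\tag{13}$$

The function $\ell$ is Lipschitz with an absolute constant. Moving every $x_{it}$ by at most $\zeta$ moves $\Psi_j$ by at most $m\zeta$. With $\zeta=c/(m\sqrt D)$ and $\|g\|\le2\sqrt D$, this changes $\Lambda$ by at most $\eta$.

Among the configurations spread for $\tau$, choose a maximal $\zeta$-separated subset in the norm $\max_{i,t}\|x_{it}\|$. A volume comparison bounds its size by $(3/\zeta)^{2dmT}\le e^{CN^3}$. Let $\mathcal E_\tau$ be the set of $g$ for which some member of this subset has $\Lambda\le25\eta$. By (13),
$$\Pr\{g\in\mathcal E_\tau\}\le e^{CN^3-cN^4}.$$

Call $g$ *bad* if $\|g\|\le2\sqrt D$ and $E[\ell(g^\dagger\Psi)\mid A]\le12\eta$ for some large $A$. For such $g$ and $A$, draw $(r,\tau,x)$ as in Step 2. Each $\Psi_j$ has the law of $\Psi$ given $A$, so $\Lambda\le24\eta$ with probability at least $\frac12$. By (10), with probability at least $\frac14$ this holds and $x$ is also spread. In that case $g\in\mathcal E_\tau$.

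Thus every bad $g$ satisfies $\Pr_\tau\{g\in\mathcal E_\tau\}\ge\frac14$. The law of $\tau$ depends on neither $g$ nor $A$. By Fubini's theorem, the bad vectors lie in a set of probability at most
$$4e^{CN^3-cN^4}\le\frac1{8D}.$$

**Step 6: Choice of the basis.** Take a Haar random basis. Each $e_b$ is distributed as $g/\|g\|$. Since $|z|\,|\nabla\ell(z)|$ is bounded almost everywhere, there is an absolute $c_1\in(0,\frac12)$ such that $|\ell(tz)-\ell(z)|\le\eta$ for all $z$ whenever $|t-1|\le c_1$.

The ratio $t=\sqrt D/\|g\|$ violates this condition with probability at most $2e^{-cD}\le1/(8D)$. A union bound over the $D$ basis vectors shows that property 2 holds with probability at least $\frac34$.

For fixed $\Psi$, the variable $y=D|e_b^\dagger\Psi|^2$ has density at most $1$, and $Ey^2\le2$. The quantum mean loss, averaged over the basis, is therefore
$$E[y\,\ell(\sqrt y)]\le\int_0^\infty y\eta^{-1}e^{-y/\eta}dy+2\eta=3\eta .$$
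By Markov's inequality, property 1 holds with probability at least $\frac12$. Hence some basis has both properties. ∎

### C. Proof of Theorem 2

Let $m=\lceil\max\{m_0,eK\}/u\rceil$, so that $m\le C/u$. If $n<m$, then (6) is trivial for small enough $c$. Otherwise, split the senders into $R=\lfloor n/m\rfloor$ blocks with sizes $m_j\in[m,2m)$. Measure each block in the basis from Lemma 2. The receiver wins if the sum of the $R$ losses is at most $8\eta R$.

In the quantum network with uniform inputs, the losses are independent. A block suffers a depolarization with probability at most $2mp$, so its mean loss is at most $6\eta+2mpL$. This is at most $7\eta$ when $p\le cu$. By Hoeffding's inequality, the receiver loses with probability at most $e^{-2R\eta^2/L^2}$.

Now fix a deterministic classical protocol. Call block $j$ *exposed* if its product set has measure less than $(K/m_j)^{m_j(d-1)}$. By the choice of $m$, this threshold is at most $2^{-Bm_j}e^{-m}$. By (3) and Markov's inequality, all blocks in a given set $J$ are exposed with probability at most $e^{-m|J|}$. Hence at least $R/11$ blocks are exposed with probability at most
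$$2^Re^{-mR/11}\le e^{-R}.$$

Condition on any transcript with fewer exposed blocks. The outputs are then fixed and the losses are independent. By Lemma 2, their means sum to at least $10\eta R$. Hoeffding's inequality bounds the conditional winning probability by $e^{-8R\eta^2/L^2}$.

These bounds persist after averaging over the protocol's randomness. The quantum and classical winning probabilities thus differ by at least $1-3e^{-cR}$, and this difference is a lower bound on the error. Finally, $R\ge n/(2m)\ge cnu$. ∎

### D. Proof of Theorem 4

Use one block with $D=d^n$, and give the outcome $b$ the score $D|e_b^\dagger\Psi|^2-1$. Put $\chi=(d-1)/d$ and $F=1-\chi p$. Let $\|\cdot\|_2$ denote the Frobenius norm.

For a standard complex Gaussian $g$, a fixed density matrix $\rho$ and $t\ge1$, Bernstein's inequality gives
$$\Pr\{|g^\dagger\rho g-1|>Ct\|\rho\|_2\}\le2e^{-t}.$$
Apply this with $t=n^3$ to $I/D$ and to a trace-norm $D^{-2}$-net of the product density matrices. For fixed $d$, the net has $e^{O(n^2)}$ elements. Since always $\|\rho\|_2\ge D^{-1/2}$, a Haar random basis satisfies
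$$\big|D\,e_b^\dagger\rho\,e_b-1\big|\le Cn^3\|\rho\|_2\tag{14}$$
for all $b$ and all product $\rho$, except with probability $e^{-n^3/2}$ for large $n$.

The identity $E[(e_be_b^\dagger)^{\otimes2}]=(I+\mathrm{SWAP})/(D(D+1))$ shows that the quantum mean score, averaged over the basis, is $(DF^n-1)/(D+1)$. We have $dF>1$, and the score is at most $D$. For large $n$, some basis therefore satisfies (14) and has quantum mean score at least $F^n/4$. Fix this basis.

For a classical protocol, put $\rho_i=E[\psi_i\psi_i^\dagger\mid A_i]$. By (14), the mean score is at most $Cn^3E\prod_i\|\rho_i\|_2$.

Let $w_i=\mu(A_i)^{1/(d-1)}$. For each unit vector $v$, the variable $1-|v^\dagger\psi|^2$ has distribution function $t^{d-1}$. Its mean on $A_i$ is therefore at least $\chi w_i$; this is the spherical cap argument of [21]. Hence $\lambda_{\max}(\rho_i)\le1-\chi w_i$.

Set $\theta=u\ln(e/u)<\frac12$ and $t_i=\min\{\chi w_i,\theta\}$. Then
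$$\|\rho_i\|_2\le\big((1-t_i)^2+t_i^2\big)^{1/2}\le e^{-(1-\theta)t_i}.$$
Both $\chi w_i$ and $\theta$ are at least $\chi u(1+\ln(w_i/u))$. With $h=(1-\theta)\chi u$, this gives
$$\|\rho_i\|_2\le e^{-h}\big(2^{-B}/\mu(A_i)\big)^{h/(d-1)}.$$
The exponent $h/(d-1)$ is at most $1$, so Jensen's inequality and (3) yield $E\prod_i\|\rho_i\|_2\le e^{-hn}$.

Exact simulation would require $F^n/4\le Cn^3e^{-hn}$. However,
$$1-e^{-h}\ge h(1-h/2)\ge\chi u(1-2\theta)>\chi p ,$$
so $F>e^{-h}$. The requirement fails for all sufficiently large $n$. ∎
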